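\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kbar}{\overline k}
\newcommand{\Qur}{\mathbb Q_p^{\mathrm{ur}}}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}

\title[Mordell-Weil lattices in the Inose tower]{Mordell-Weil lattices in the
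tower over the Inose surface: exact fields of definition and uniform bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cyclic base change of the Inose surface of two elliptic curves produces a tower
of elliptic surfaces $F^{(n)}$, of which the first six are K3 surfaces. Kumar
and Kuwata compared the fields of definition of these six Mordell-Weil groups
with torsion fields of the two curves. We determine the fields exactly. We then
treat the whole tower, and show that over a number field of degree $d$ the rank
receives no contribution from levels beyond $cd^{41}$, where $c$ is an absolute
constant. Thus the rank and the degree of the field of definition are bounded
independently of both $n$ and the two curves. For a set of pairs over $\Q$ of
density one, we determine the rank and the field for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

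The absolute Galois group of a number field $k$ acts on the Mordell-Weil lattice
of an elliptic surface over $k$ through a finite quotient. The corresponding
extension of $k$ is the field of definition of the lattice. Two elliptic curves
$E_1,E_2$ over $k$ give rise to a tower of elliptic surfaces $F^{(n)}$, $n\ge1$,
which begins with their Inose surface and the Kummer surface of their product.

\begin{question}
What is the field of definition of $\MW(F^{(n)})$? How large can it become as
$n$, $E_1$ and $E_2$ vary?
\end{question}

For $n\le6$ and non-isogenous curves, Kumar and Kuwata
\cite[Theorem 2.10]{KK} found bases defined over $k(E_1[n],E_2[n])$. For
isogenous curves they obtained a sublattice of finite index after adjoining the
field of definition of $\Hom(E_1,E_2)$, and they raised the possibility that this
compositum is the exact field \cite[Theorem 2.11, Remark 2.12]{KK}.

Our first result gives the exact field for $n\le6$, for isogenous and
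non-isogenous pairs alike. It depends on the $n$-torsion of $E_1\times E_2$ only
up to sign. For $n=4,5$ it also involves a radical that depends on the chosen
Weierstrass equations. Our second result removes the restriction on $n$: over
fields of bounded degree, the tower stabilizes at a level independent of $E_1$ and
$E_2$. Our third result is a local condition, satisfied by almost all pairs over
$\Q$, under which it stabilizes at $n=60$.

We mention some related work. The ranks for $n\le6$ are due to Kuwata \cite{Kw}.
Kloosterman \cite{Kl} computed sections and observed that $F^{(60)}$ has rank at
least $40$ when $E_1\not\cong E_2$. Fields of definition for particular pairs are
computed in \cite{SZ,BE}. Our passage from sections to Jacobians is a
Galois-equivariant form of the construction of Berger \cite{Be} and Ulmer
\cite{Ul}. Ulmer and Zarhin \cite{UZ} used that construction to bound ranks at
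prime power levels, for instance when $E_1=E_2$ has transcendental $j$-invariant.

Recently Dolce and Tropeano \cite{DT} proved that the Mordell-Weil group of any
fixed abelian variety over $\mathbb C(t)$ stabilizes in the tower
$\mathbb C(t^{1/n})$. Their level depends on the variety, whereas ours is uniform
in the pair. We do not use their theorem, but we share with them the device of
prescribing a finite stretch of the Frobenius orbit of a character. We combine it
with the $p$-adic continuity of Frobenius in the character, which is Dwork's
Boyarsky principle \cite{Dw}. Our isogeny invariants are cross-ratios of Frobenius
translates of Hodge lines. For elliptic curves, invariants of this kind occur in
work of Buium \cite{Bu}.

\subsection{Outline}
Section \ref{sec:defs} states the results and relates sections to the curves
$y^N=f(x)$. Section \ref{sec:small} treats $n\le6$. Section \ref{sec:frob}
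describes the Frobenius operator of these curves, and Section \ref{sec:large}
applies it to large $n$. Section \ref{sec:ex} contains examples.

\section{The tower associated with two elliptic curves}\label{sec:defs}

\subsection{The surfaces $F^{(n)}$}
Let $k$ be a number field of degree $d$. For $i=1,2$ let
\[
E_i:\ y^2=f_i(x)=x^3+A_ix+B_i
\]
be an elliptic curve over $k$, with discriminant $\Delta_i$ and $j$-invariant
$j_i$. Choose variables $t_n$ with $t_{mn}^m=t_n$. As in \cite{KK}, but for all
$n\ge1$, put
\[
F^{(n)}:\ Y^2=X^3-3A_1A_2X+\frac1{64}
\Bigl(\Delta_1t_n^n+864B_1B_2+\frac{\Delta_2}{t_n^n}\Bigr).
\]
Let $K_n$ be the field of definition of $\MW(F^{(n)})=F^{(n)}(\kbar(t_n))$. Let
$M_m$ be the part of $\MW(F^{(m)})\otimes\Q$ on which $\mu_m$, acting on $t_m$,
acts through faithful characters. Then
\begin{equation}\label{eq:dec}
\MW(F^{(n)})\otimes\Q=\bigoplus_{m\mid n}M_m .
\end{equation}
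For $j_1\ne j_2$, the spaces $M_2,\dots,M_6$ have dimensions $4,8,8,16,4$
\cite[Proposition 2.8]{KK}.

Call the pair \emph{exceptional} if $j_1=j_2\in\{0,1728\}$. Let $L_n$ be the fixed
field of the group of elements of $\Gal(\kbar/k)$ that act on
$(E_1\times E_2)[n]$ as $1$ or as $-1$. If $e_{i1},e_{i2},e_{i3}$ are the roots
of $f_i$, in any order, put
$\theta_i=\sqrt{e_{i1}-e_{i2}}+\sqrt{e_{i1}-e_{i3}}$, with any choice of square
roots.

\begin{theorem}\label{th:exact}
Suppose the pair is not exceptional. Then $K_1$ is the field of definition of the
quotient of $\Hom(E_1,E_2)\otimes\Q$ by the span of the isomorphisms
$E_1\to E_2$ over $\kbar$, if there are any. Moreover,
\[
K_n=K_1L_n\quad(n=2,3,6),\qquad
K_4=K_1L_4\bigl(\sqrt{\theta_2/\theta_1}\bigr),\qquad
K_5=K_1L_5\bigl(\sqrt[5]{\Delta_2/\Delta_1}\bigr).
\]
\end{theorem}

\begin{theorem}\label{th:uniform}
There is an absolute constant $c$ such that, for every pair of elliptic curves
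over every number field of degree $d$,
\[
M_m=0\qquad\text{for all } m>cd^{41}.
\]
In particular, every $F^{(n)}$ has rank at most $4c^2d^{82}$. If the pair is not
exceptional, then $\MW(F^{(n)})=\MW(F^{(\gcd(n,n_0))})$ for an integer $n_0$
depending only on $d$, and the degree of the compositum of all the $K_n$ is
bounded in terms of $d$ alone.
\end{theorem}

\begin{theorem}\label{th:alln}
Let $\mathfrak p$ be a prime of $k$, of residue characteristic greater than
$2cd^{42}$, at which $E_2$ has good reduction and $\ord_{\mathfrak p}(j_1)<0$.
Then $M_m=0$ for every $m\ge7$ that does not divide $\ord_{\mathfrak p}(j_1)$. If
also $\ord_{\mathfrak p}(j_1)\ge-6$, then for every $n$
\[
\MW(F^{(n)})=\MW(F^{(\gcd(n,60))}),\qquad K_n=\prod_{m\mid n,\ m\le6}K_m,
\]
and $F^{(60)}$ has rank exactly $40$.
\end{theorem}

\begin{remark}
We do not know whether the bound in Theorem \ref{th:uniform} can be made
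independent of $d$. The degree enters our proof only as a bound for the
ramification of one auxiliary prime.
\end{remark}

\begin{lemma}\label{lem:tors}
If the pair is not exceptional, then $\MW(F^{(n)})$ is torsion-free. Hence $K_n$
is the compositum of the fields of definition of the $M_m$ with $m\mid n$.
\end{lemma}

\begin{proof}
We may assume $6\mid n$, so that $\chi(\mathcal O)=n/3$. All fibers are
irreducible, except that for $j_1=j_2$ there are $n$ fibers with two components.
This follows by base change from the case $n=6$ \cite[Theorem 4.1]{Kw}. By the
height formula \cite{Sh1}, a nonzero section has height at least $2n/3-n/2>0$.
\end{proof}

\subsection{Sections and cyclic covers of the line}
Given $m$, let $N$ be the order of $-\zeta_m$, where $\zeta_m$ is a primitive
$m$-th root of unity. Thus $m/2\le N\le2m$, and $m=1,\dots,6$ give
$N=2,1,6,4,10,3$. Let $C_i$ be the smooth projective curve $y^N=f_i(x)$. Let
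$J_i$ be the isogeny factor of its Jacobian on which $\mu_N$ acts through faithful
characters, and put
\[
H_N=\Hom_{\mu_N}(J_1,J_2)\otimes\Q ,
\]
with homomorphisms taken over $\kbar$. This is a vector space over
$\Q(\mu_N)=\Q(\mu_m)$. Let $I_N\subset H_N$ be the span of the isomorphisms
$C_1\to C_2$ of the form $(x,y)\mapsto(rx,sy)$.

\begin{proposition}\label{prop:hom}
The following hold as modules over $\Gal(\kbar/k)$.
\begin{enumerate}
\item If $m\ne2,6$, then $M_m\cong H_N/I_N$.
\item $M_6$ is an extension of $H_3/I_3$ by a module defined over $k(\mu_3)$.
\item $M_2$ is a quotient of $W_1\otimes W_2$, where $W_i$ is the permutation
module on the roots of $f_i$ modulo their sum.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the plane cubic $f_2(x_2)=t_1f_1(x_1)$. Over $k(t_3)$ it is
isomorphic to the quadratic twist of $F^{(1)}$ by $t_1$ \cite[\S7.4]{KK}. Its
Jacobian is isomorphic to this twist already over $k(t_1)$. Indeed, for generic
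$A_i,B_i$ the two are quadratic twists of each other that become isomorphic in odd
degree, and the isomorphism specializes. So $M_m$ is the faithful part, for
$\mu_N$, of $\Pic^0(\Gamma_{\kbar(s)})\otimes\Q$, where $s=t_N$.

Let $S$ be the surface $f_2(x_2)=s^Nf_1(x_1)$, $f_1f_2\ne0$. Let
$C_i^\circ\subset C_i$ be the locus $y\ne0,\infty$. Setting $s=y_2/y_1$ identifies
$S$ with the free quotient $(C_1^\circ\times C_2^\circ)/\mu_N$. In the exact
sequence
\[
\Pic C_1^\circ\oplus\Pic C_2^\circ\to\Pic(C_1^\circ\times C_2^\circ)
\to\Hom(\Jac C_1,\Jac C_2)\to0,
\]
the $\mu_N$-invariants of the first term are torsion, because $C_i^\circ/\mu_N$ is
open in $\mathbb A^1$. Therefore the faithful part of $\Pic(S)\otimes\Q$ is $H_N$.

Restriction to the generic fiber $\Gamma^\circ$ of $s$ divides $\Pic(S)$ by the
classes of fiber components. Whole fibers are principal, so these classes are
generated by the lines contained in fibers. Such a line has the form $x_2=rx_1$,
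and it is the image of the graph of an isomorphism $(x,y)\mapsto(rx,sy)$. So the
faithful part of $\Pic(\Gamma^\circ)\otimes\Q$ is $H_N/I_N$.

The complement of $\Gamma^\circ$ in $\Gamma$ consists of the nine points
$(e_{1a},e_{2b})$, which $\mu_N$ fixes, and the points at infinity, which $\mu_N$
permutes through a group of order dividing $3$. This proves (1). For $N=3$ the
points at infinity are defined over $k(\mu_3)(s)$, which proves (2). For $N=1$ we
have $H_1=0$. The nine points then span $\Pic(\Gamma)\otimes\Q$ modulo the class
of a line, and each row and column of them is collinear. This proves (3).
\end{proof}

\subsection{De Rham cohomology}\label{sec:dR}
Let $N\ge4$, and let $f$ be a separable cubic over an algebraically closed field
$\Omega$ of characteristic $0$. An \emph{exponent} is a rational number $\alpha$
with denominator exactly $N$. We write $f^\alpha$ for $y^{N\alpha}$. The classes
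\[
\omega_\alpha(f)=f^\alpha\,dx,\qquad \eta_\alpha(f)=xf^\alpha\,dx
\]
form a basis of an eigenspace $V_\alpha(f)$ of $\mu_N$ in the first de Rham
cohomology of $y^N=f(x)$. This space depends only on $\alpha$ modulo $\Z$.

For $-1<\alpha<0$, the form $x^if^\alpha dx$ is regular exactly when
$3\alpha+i+1<0$. So if $-2/3<\alpha<-1/3$, the regular forms in $V_\alpha$ make up
the \emph{Hodge line} $\Omega\,\omega_\alpha$. For the other $\alpha\in(-1,0)$,
the space $V_\alpha$ has a single Hodge type, independent of $f$. By comparison
with singular cohomology, the map
\begin{equation}\label{eq:inj}
H_N\otimes_{\Q(\mu_N)}\Omega\longrightarrow
\Hom\bigl(V_\alpha(f_2),V_\alpha(f_1)\bigr)
\end{equation}
is injective. In particular $\dim M_m\le4\varphi(m)$ for $m\ge7$.

\section{The Mordell-Weil groups of $F^{(1)},\dots,F^{(6)}$}\label{sec:small}

In this section we prove Theorem \ref{th:exact}. By Lemma \ref{lem:tors}, it is
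enough to study each $M_m$ separately.

\begin{lemma}\label{lem:ker}
Let $g_1,g_2$ be invertible $2\times2$ matrices in characteristic $0$. The map
$h\mapsto g_1hg_2^{-1}$ is the identity if and only if $g_1$ and $g_2$ are the
same scalar. The same holds for the induced map on the quotient by a stable line
spanned by an invertible matrix.
\end{lemma}

\begin{proof}
The first assertion is clear. For the second, change one basis so that the line is
spanned by the identity. Then $g_1=\kappa g_2$ for a scalar $\kappa$, and the map
is $\kappa\operatorname{Ad}(g_2)$ on $\mathfrak{pgl}_2$. Now
$\operatorname{Ad}(g_2)$ has $1$ as an eigenvalue, and it is the identity only for
scalar $g_2$.
\end{proof}

\subsection{$F^{(1)}$ and $F^{(2)}$}
For $m=1$ we have $C_i=E_i$, and Proposition \ref{prop:hom} gives $K_1$. By
\cite[Proposition 2.8]{KK}, $M_2$ has dimension $4$ if $j_1\ne j_2$ and dimension
$3$ otherwise. In the second case, the kernel of $W_1\otimes W_2\to M_2$ is
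spanned by the three points on the line $x_2=rx_1$, and they form an invertible
tensor. By Lemma \ref{lem:ker}, the field of definition of $M_2$ is
$k(E_1[2],E_2[2])=L_2$.

\subsection{Universal families}
Let $m\in\{3,4,5\}$, and let $\mathcal S$ be the space of separable cubics
$x^3+Ax+B$ over $\Q(\mu_m)$. The fundamental group of $\mathcal S(\mathbb C)$ is
the braid group on three strands. Let $G_m$ be its quotient by the $m$-th powers
of the half twists. Coxeter \cite{Cx} showed that $G_m$ is a complex reflection
group of rank two, of order $24$, $96$ and $600$ for $m=3,4,5$.

We now exhibit geometrically connected Galois covers of $\mathcal S$ of these
degrees. Each has ramification index $m$ along $\Delta=0$, so its group is $G_m$.

For $m=3$, take the cover of symplectic bases of the $3$-torsion. Its group is
$\SL_2(\Z/3)$, with center $\{\pm1\}$. For $m=5$, take symplectic bases of the
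$5$-torsion together with a fifth root of $\Delta$. This cover is geometrically
connected because $\SL_2(\Z/5)$ is perfect. Its group is $\SL_2(\Z/5)\times\mu_5$,
with center $\{\pm1\}\times\mu_5$.

For $m=4$, send $(u,v)$ to the cubic whose roots have sum zero and satisfy
\[
e_1-e_2=(u^2+v^2)^2,\qquad e_1-e_3=(u^2-v^2)^2,\qquad e_3-e_2=(2uv)^2 .
\]
This cover has degree $96$, and $\Delta=2^8u^4v^4(u^4-v^4)^4$. It is invariant
under the substitutions $(u,v)\mapsto(u,iv)$ and
$(u,v)\mapsto\frac{1+i}2(u+v,u-v)$, where $i=\sqrt{-1}$. These generate a group of
order $96$, whose center is the group $\mu_4$ of scalars. By the halving formulas,
the points of order $4$ have coordinates that are forms of degrees $4$ and $6$ in
$\Q(i)[u,v]$. This gives a surjection $G_4\to\SL_2(\Z/4)$ that sends the scalar
$\zeta$ to $\zeta^2$. Its kernel has order $2$, so the preimage of $\{\pm1\}$ is
the center.

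\subsection{$F^{(3)}$, $F^{(4)}$ and $F^{(5)}$}
Since $M_m\neq0$, an element of $\Gal(\kbar/k)$ that acts trivially on $M_m$
commutes with the faithful action of $\mu_m$, and so it fixes $\mu_m$. We may
therefore assume $\mu_m\subset k$. The fibers of the above cover at $f_1,f_2$
define homomorphisms $\rho_1,\rho_2:\Gal(\kbar/k)\to G_m$.

Let $\chi$ be a faithful character of $\mu_N$. Let $\mathcal V_\chi$ be the
$\chi$-part of the $\ell$-adic $H^1$ of the family $y^N=x^3+Ax+B$ over
$\mathcal S$. Its geometric monodromy is a reduced Burau representation. It is
irreducible, and a half twist acts as a reflection whose nontrivial eigenvalue is
minus a primitive $N$-th root of unity \cite[\S\S4--5]{Mc}. That eigenvalue has
order $m$, so the monodromy is a Galois conjugate of the reflection representation
of $G_m$, and it is faithful on $G_m$.

Let $\mathcal U_\chi$ be the sheaf attached to our cover and this representation.
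By Schur's lemma, $\mathcal V_\chi$ is the tensor product of $\mathcal U_\chi$
with a character of the absolute Galois group of $\Q(\mu_m)$. This character
cancels in $\Hom(\mathcal V_{\chi,f_2},\mathcal V_{\chi,f_1})$.

For $N=6,4,10$ no exponent lies in $(-2/3,-1/3)$. By \S\ref{sec:dR}, every
$\Q(\mu_N)$-linear map $H^1(J_2,\Q)\to H^1(J_1,\Q)$ is then a morphism of Hodge
structures. Consequently, as Galois modules,
\[
H_N\otimes_\Q\overline\Q_\ell\cong
\bigoplus_\chi\Hom(\mathcal U_{\chi,f_2},\mathcal U_{\chi,f_1}).
\]
In each summand $I_N$ gives either zero or a line spanned by an invertible map. By
Proposition \ref{prop:hom} and Lemma \ref{lem:ker}, an element $g$ acts trivially
on $M_m$ exactly when $\rho_1(g)$ and $\rho_2(g)$ are the same central element.
From the description of the centers, the field of definition of $M_m$ is
\[
L_3,\qquad L_4(u_2/u_1),\qquad L_5\bigl(\sqrt[5]{\Delta_2/\Delta_1}\bigr)
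\]
for $m=3,4,5$, where $(u_i,v_i)$ is any point above $f_i$. We may take
$2u_i^2=\theta_i$. Since $L_2\subset L_4$, this gives $K_3$, $K_4$ and $K_5$.

\subsection{$F^{(6)}$}
For $N=3$ the curves $C_i$ have genus one. The sheaves $\mathcal V_\chi$ have rank
one, and a half twist acts by a sixth root of unity. So, up to a constant
character, $\mathcal V_\chi$ is a Kummer sheaf attached to $\Delta^{1/6}$. By
Proposition \ref{prop:hom} and semisimplicity, $M_6$ is defined over
$k(\mu_3,\sqrt[6]{\Delta_2/\Delta_1})$. This field lies in $L_2L_3=L_6$, because
$\sqrt{\Delta_i}\in L_2$ and $\sqrt[3]{\Delta_i}\in L_3$. Hence $K_6=K_1L_6$, and
Theorem \ref{th:exact} is proved. \qed

\section{Frobenius on the curves $y^N=f(x)$}\label{sec:frob}

Let $N\ge4$, and let $p\nmid6N$ be a prime. Let $W$ be the ring of integers of
$\Qur$, and put $\Omega=\overline\Q_p$, with $v(p)=1$, $|p|=1/p$ and maximal ideal
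$\mm$. Fix an embedding $k\subset\Omega$, and an extension $\sigma$ to $\Omega$ of
the Frobenius automorphism of $\Qur$.

We use the following facts from \cite[Chapter I]{CI}, with a fixed branch of the
logarithm. The first de Rham cohomology of a smooth projective curve over $\Omega$
has a $\Qur$-structure carrying a semilinear Frobenius. Both are functorial for
homomorphisms of Jacobians. Both are compatible with restriction to the
Monsky--Washnitzer cohomology of an affinoid with smooth reduction. Extending the
Frobenius by $\sigma$, we obtain $\sigma$-linear bijections
\[
\Phi:V_\alpha(f)\to V_{p\alpha}(f)
\]
that commute with the elements of $H_N$.

\subsection{Normal forms}
Over $\Omega$, the curve $y^N=f(x)$ with its action of $\mu_N$ depends only on the
$j$-invariant of $y^2=f(x)$. For $j\in k$ we may thus take $f$ to be of one of the
following types.
\begin{center}
\begin{tabular}{lll}
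(a) & $j\in\mm$: & $f=x^3+zx+1$;\\
(b) & $j-1728\in\mm$: & $f=x^3+x+z$;\\
(c) & $j$ and $j-1728$ are units: & $f=x^3+x+B_0+z$, with $B_0\in W^\times$;\\
(d) & $v(j)<0$: & $f=(x^2-q)(x-1)$.
\end{tabular}
\end{center}
In types (a)--(c) we have $v(z)\ge1/(3d)$. In type (c) we choose $B_0$ to depend
only on $j\bmod\mm$. In type (d) we have $j=64(1+3q)^3/\bigl(q(1-q)^2\bigr)$, and
we take $q\in\Q_p(j)$ with $v(q)=-v(j)\ge1/d$.

\subsection{Good reduction}
For $f=x^3+Ax+B$ put $D=4A^3+27B^2$. The exactness of $d(x^if^{\alpha+1})$ for
$i=0,1,2$ gives
\begin{equation}\label{eq:cont}
\omega_{\alpha+1}=\frac{\alpha+1}{3\alpha+4}(3B\omega_\alpha+2A\eta_\alpha),\qquad
\eta_{\alpha+1}=\frac{\alpha+1}{3\alpha+5}
\Bigl(-\frac23A^2\omega_\alpha+3B\eta_\alpha\Bigr).
\end{equation}
It follows that
\begin{equation}\label{eq:rec}
\omega_{\alpha+2}=\frac{\alpha+2}{(3\alpha+5)(3\alpha+7)}
\Bigl(9(2\alpha+3)B\,\omega_{\alpha+1}-\frac{\alpha+1}3D\,\omega_\alpha\Bigr),
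\end{equation}
and hence, when $A\ne0$,
\begin{equation}\label{eq:j}
\frac{\det(\omega_\alpha,\omega_{\alpha+2})\det(\omega_{\alpha+1},\omega_{\alpha+3})}
{\det(\omega_\alpha,\omega_{\alpha+1})\det(\omega_{\alpha+2},\omega_{\alpha+3})}
=\frac{9(2\alpha+3)(2\alpha+5)}{(3\alpha+5)(3\alpha+7)}\Bigl(1-\frac j{1728}\Bigr).
\end{equation}

Let $f$ be of type (a), (b) or (c), and let $f_0\in W[x]$ be its value at $z=0$.
The binomial expansion of $f^\alpha=f_0^\alpha\,(f/f_0)^\alpha$ identifies
$V_\alpha(f)$ with $V_\alpha(f_0)$, compatibly with $\Phi$. We take coordinates in
the basis $\omega_\alpha(f_0),\eta_\alpha(f_0)$, and call the lines spanned by
these two vectors the \emph{axes}.

\begin{lemma}\label{lem:series}
\leavevmode
\begin{enumerate}
\item The coordinates of $\omega_\alpha(f),\eta_\alpha(f)$ are the columns of a
matrix $\sum_{l\ge0}T_l(\alpha)z^l/l!$, with $T_0=1$.
\item For an integer $0\le b<p$, the map $\Phi:V_\alpha\to V_{p\alpha+b}$ is
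$w\mapsto\sigma\bigl(p\Psi_b(\alpha)^{-1}w\bigr)$, where
$\Psi_b(\alpha)=\sum_{l\ge0}\Psi_{b,l}(\alpha)p^l/l!$.
\end{enumerate}
The entries of $T_l$ and $\Psi_{b,l}$ are polynomials with coefficients in $W$.
\end{lemma}

\begin{proof}
Let $Q\in W[x]$ have degree at most $3l+1$, with $l\ge1$. Write $Q=Pf_0+Rf_0'$
over $W$, with $\deg R\le2$ and $\deg P\le3l-2$. In cohomology,
\[
(\alpha-l+1)Qf_0^{\alpha-l}dx=\bigl((\alpha-l+1)P-R'\bigr)f_0^{\alpha-l+1}dx .
\]
By induction, the coordinates of $l!\binom\alpha lQf_0^{\alpha-l}dx$ are
polynomials in $\alpha$ over $W$. Applying this to the binomial expansion gives
(1).

For (2), lift Frobenius by $x\mapsto x^p$. Let $\psi$ be Dwork's
$\sigma^{-1}$-linear operator, which sends $x^{i-1}dx$ to $x^{i/p-1}dx$ if
$p\mid i$ and to $0$ otherwise. It satisfies $\psi\Phi=p$. Writing
$f_0^p=f_0^\sigma(x^p)+pG$, we get
\[
\psi(x^if_0^{p\alpha+b}dx)=\sum_{l\ge0}\binom\alpha lp^l\,
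f_0^{\alpha-l}\,\psi(x^if_0^bG^ldx)\qquad(i=0,1).
\]
Here $\psi(x^if_0^bG^ldx)=Q\,dx$ with $\deg Q\le3l+1$, so the first paragraph
applies again. We take $\Psi_b$ to be the matrix of $\psi$.
\end{proof}

\begin{lemma}\label{lem:axes}
Let $b\in\Z$. In type (a) with $p\equiv1\pmod3$, the map
$\Phi:V_\alpha\to V_{p\alpha+b}$ preserves each axis. In type (b), it preserves
each axis if $b$ is even, and it interchanges them if $b$ is odd.
\end{lemma}

\begin{proof}
The axes are the eigenlines of an automorphism of $y^N=f_0(x)$, and $\Phi$
commutes with this automorphism. In type (a) it is $x\mapsto\zeta_3x$, with
eigenvalues $\zeta_3,\zeta_3^2$, which $\sigma$ fixes. In type (b) it is
$(x,y)\mapsto(-x,\xi y)$ with $\xi^N=-1$. The eigenvalues are then
$-\xi^{N\alpha},\xi^{N\alpha}$, and $\sigma\xi=\xi^p$.
\end{proof}

\subsection{Bad reduction}
Let $f$ be of type (d), and choose $z$ with $z^{2N}=q$. On $|x|=|x-1|=1$ we have
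$f=x^2(x-1)(1-q/x^2)$. On $x=z^Nx'$, $|1-x'^2|=1$, we have
$f=z^{2N}(1-x'^2)(1-z^Nx')$. The parts of the curve above these two regions are
therefore identified with affinoids in
\[
U_+:\ y^N=x^2(x-1),\qquad U_-:\ y^N=1-x'^2 .
\]
The $\alpha$-parts of their cohomology are lines, spanned by
$e_\alpha^+=x^{2\alpha}(x-1)^\alpha dx$ and $e_\alpha^-=(1-x'^2)^\alpha dx'$.
Expanding binomially and integrating by parts, we find that $\omega_\alpha(f)$
restricts to $h_+e_\alpha^++z^{N(2\alpha+1)}h_-e_\alpha^-$, where
\begin{equation}\label{eq:h}
h_+=\sum_{l\ge0}\frac{(-\alpha)_l}{l!}\,\frac{(-3\alpha-1)_{2l}}{(-2\alpha)_{2l}}\,q^l,
\qquad
h_-=\sum_{l\ge0}\binom\alpha{2l}\frac{(1/2)_l}{(\alpha+3/2)_l}\,q^l .
\end{equation}
Here $(a)_l=a(a+1)\cdots(a+l-1)$. For $a\in\Z_p$ we have
$v(l!)\le v((a)_l)\le v(l!)+\max_{i<l}v(a+i)$. Hence all nonconstant terms of
$h_\pm$ lie in $\mm$ provided that
\begin{equation}\label{eq:den}
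l/d>\max\Bigl(\max_{0\le i<2l}v(i-2\alpha),\ \max_{0\le i<l}v(i+\alpha+\tfrac32)\Bigr)
\qquad\text{for all } l\ge1 .
\end{equation}

\section{The Mordell-Weil group of $F^{(n)}$ for large $n$}\label{sec:large}

The main step is the following statement about Jacobians.

\begin{theorem}\label{th:torelli}
There is an absolute constant $c_0$ with the following property. If
$N\ge c_0d^{41}$ and $j_2\ne0,1728$, then $\End_{\mu_N}(J_2)\otimes\Q=\Q(\mu_N)$,
and $H_N=0$ unless $j_1=j_2$.
\end{theorem}

By \eqref{eq:j}, the lines spanned by $\omega_\alpha,\dots,\omega_{\alpha+3}$
determine $j$. An isogeny has no reason to respect all four. However, each of them
can be approximated $p$-adically by a Hodge line, and we shall see that this is
enough.

\subsection{Chains of exponents}
Let $N\ge c_0d^{41}$, with $c_0$ sufficiently large. By the prime number theorem
for progressions, there is a prime $p\equiv1\pmod3$ with $p\nmid N$ and
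\[
1000\,d\log N\le p\le2000\,d\log N,
\]
because the product of the primes $p\equiv1\pmod 3$ in this range exceeds $N$. Let
$r(N)$ be the number of distinct primes dividing $N$. Since
$\varphi(N)2^{-r(N)}=N^{1-o(1)}$, we have
\begin{equation}\label{eq:sieve}
\varphi(N)\ge300\cdot2^{r(N)}p^{40}.
\end{equation}

By \emph{digits} we mean integers $b_0,\dots,b_3$ with
\[
0.47-0.03\,i\le b_i/p\le0.48-0.03\,i .
\]
A \emph{chain} with these digits is a sequence of exponents
$\alpha_0,\dots,\alpha_3$ such that
\[
\alpha_0\equiv b_0\pmod{p^{37}},\qquad \alpha_i=p\alpha_{i-1}+b_i,\qquad
-\tfrac12<\alpha_0<\alpha_1<\alpha_2<\alpha_3<-\tfrac13 .
\]
Call an exponent $\alpha$ \emph{admissible} if it is congruent modulo $p$ to an
integer in $[0.38p,0.48p]$. Then $\alpha+s$, $2\alpha+s$ and $3\alpha+s$ are units
for all integers $-100\le s\le100$. In particular, the change of basis
\eqref{eq:cont} is integral with unit determinant for types (a)--(c). All terms of
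a chain are admissible.

\begin{lemma}\label{lem:chains}
For every choice of digits there are at least two chains.
\end{lemma}

\begin{proof}
Take $\alpha_3=-a/N$ with $0.35N<a<0.36N$ and $\gcd(a,N)=1$, and define
$\alpha_{i-1}=(\alpha_i-b_i)/p$. The inequalities hold, since $\alpha_{i-1}$ is
within $1/p$ of $-b_i/p$. The other conditions hold when $a$ lies in one residue
class modulo $p^{40}$. By inclusion and exclusion, at least
$\varphi(N)/(100p^{40})-2^{r(N)}$ values of $a$ qualify. Now use \eqref{eq:sieve}.
\end{proof}

\begin{lemma}\label{lem:det}
Along a chain, $\det\Psi_{b_i}(\alpha_{i-1})$ has valuation $1$. Moreover
$\Phi e^+_{\alpha_{i-1}}\in pW^\times e^+_{\alpha_i}$ and
$\Phi e^-_{\alpha_{i-1}}\in W^\times e^-_{\alpha_i}$.
\end{lemma}

\begin{proof}
The curves $y^N=f_0(x)$ and $U_\pm$ have smooth projective models over $W$. In
bases of their integral cohomology, the valuation of $\det\Phi$ on the
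$\alpha$-part equals the number of independent regular forms in that part
\cite{Ma}. So it suffices to show that our bases are integral bases when $\alpha$
is a term of a chain.

The forms $\omega_\alpha(f_0)$ and $e^+_\alpha$ are regular and nonzero modulo $p$.
At each point at infinity, up to a root of unity, $\eta_\alpha(f_0)$ has polar
part $d(x^{3\alpha+2})/(3\alpha+2)$, and $e_\alpha^-$ has polar part
$d(x'^{2\alpha+1})/(2\alpha+1)$. So these two classes are integral. By the residue
formula, their cup products with the regular forms $\omega_{-1-\alpha}(f_0)$ and
$e^-_{-1-\alpha}$ are $\pm N/(3\alpha+2)$ and $\pm N/(2\alpha+1)$. These are
units, so the two classes generate the $\alpha$-parts of $H^1(\mathcal O)$.
\end{proof}

To a chain and a cubic $f$ we attach \emph{four lines} in $V_{\alpha_3}(f)$,
spanned by $\Phi^{3-i}\omega_{\alpha_i}(f)$ for $0\le i\le3$. When they are
distinct, with projective coordinates $x_0,\dots,x_3$, put
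\[
X(f)=\frac{(x_0-x_1)(x_2-x_3)}{(x_0-x_2)(x_1-x_3)} .
\]
Call $f_1$ and $f_2$ \emph{linked} if, for every chain, some linear isomorphism
carries the four lines of $f_2$ to those of $f_1$, in order. A
$\mu_N$-equivariant isogeny $J_1\to J_2$ respects $\Phi$ and the Hodge lines. So
if there is one, then $f_1$ and $f_2$ are linked.

\subsection{The discs around $j=0$ and $j=\infty$}

\begin{proposition}\label{prop:ad}
Let $f$ be of type (a) with $z\ne0$, or of type (d). For every chain its four
lines are distinct. In type (d),
\begin{equation}\label{eq:vX}
v(X(f))=1+(\alpha_2-\alpha_1)\,v(q).
\end{equation}
Two such cubics that are linked and of the same type have the same $j$-invariant.
\end{proposition}

\begin{proof}
In type (a), write $e^+_\alpha=\omega_\alpha(f_0)$ and
$e^-_\alpha=\eta_\alpha(f_0)$. The second assertion of Lemma \ref{lem:det} holds
for these vectors too, by Lemma \ref{lem:axes} and because $\Phi$ is divisible by
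$p$ on regular forms. The reduction in Lemma \ref{lem:series} gives
\[
\omega_\alpha(f)=\Bigl(1-\tfrac{(3\alpha+1)(3\alpha-2)}{162}z^3+\cdots\Bigr)e^+_\alpha
+\tfrac{3\alpha+2}3\,z\Bigl(1-\tfrac{(3\alpha-1)(3\alpha-4)}{324}z^3+\cdots\Bigr)e^-_\alpha .
\]
Both brackets are series in $z^3$ in which the coefficient of $z^{3l}$ has
valuation at least $-3l/(p-1)$. So the Hodge line is spanned by
$e^+_\alpha+\tau_\alpha e^-_\alpha$, where
\begin{equation}\label{eq:taua}
\tau_\alpha=\tfrac{3\alpha+2}3\,z\Bigl(1+\lambda(\alpha)z^3+\sum_{l\ge2}c_lz^{3l}\Bigr),
\qquad\lambda(\alpha)=\frac{9\alpha^2+9\alpha-8}{324},
\end{equation}
and $c_lz^{3l-3}\in\mm$ for $l\ge2$.

In type (d), the Hodge line restricts to the span of
$e^+_\alpha+\tau_\alpha e^-_\alpha$ with $\tau_\alpha=z^{N(2\alpha+1)}h_-/h_+$.
Condition \eqref{eq:den} holds for the terms of a chain. Indeed, its right side is
$0$ for $l<p/100$, by admissibility. For $l\ge p/100$ it is at most $\log_p(4Nl)$,
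which is less than $l/d$ because $p\ge1000\,d\log N$. Hence
$v(\tau_\alpha)=(\alpha+\frac12)v(q)$.

In both types, the four lines have coordinates
$x_i=\kappa_i\,\sigma^{3-i}(\tau_{\alpha_i})$ with respect to $e^\pm_{\alpha_3}$.
Here $\kappa_i$ depends only on the type and the chain, and $v(\kappa_i)=i-3$. So
$r_i=x_i/x_{i-1}$ lies in $\mm$, and the $x_i$ are distinct. In type (d) this also
shows that restriction to $U_+$ and $U_-$ is an isomorphism on $V_{\alpha_3}$. We
obtain
\begin{equation}\label{eq:X}
X(f)=r_2\,\frac{(1-r_1)(1-r_3)}{(1-r_1r_2)(1-r_2r_3)},
\end{equation}
which proves \eqref{eq:vX}.

Now let $f_1,f_2$ be linked and of the same type. Put
$\pi_i=\tau_{\alpha_i}(f_2)/\tau_{\alpha_i}(f_1)$ and
$\varrho_i=\pi_i/\sigma(\pi_{i-1})$, so that
$r_i(f_2)/r_i(f_1)=\sigma^{3-i}(\varrho_i)$. From \eqref{eq:X} we get
$\varrho_2\in1+\mm$. More precisely, for $0<\delta\le1$,
\begin{equation}\label{eq:imp}
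\max_{i}|\varrho_i-1|\le\delta\quad\Longrightarrow\quad|\varrho_2-1|<\delta .
\end{equation}

We claim that there are $u\in\Omega^\times$ and $\epsilon\in\mm$, independent of
the chain, such that
\begin{equation}\label{eq:pi}
\pi_i\in u\bigl(1+\lambda(\alpha_i)\epsilon+\epsilon\mm\bigr),
\end{equation}
where in type (d) we set $\lambda(\alpha)=\alpha+\frac12$. In type (a) this
follows from \eqref{eq:taua}, with $u=z_2/z_1$ and $\epsilon=z_2^3-z_1^3$.

In type (d), \eqref{eq:vX} shows that $z_2/z_1$ is a unit. Since $\sigma$ induces
the $p$-th power map on the residue field,
\[
1\equiv\varrho_2\equiv(q_2/q_1)^{\,b_2-(p-1)/2}\pmod\mm .
\]
Taking two consecutive values of $b_2$ shows that $\epsilon=q_2/q_1-1$ lies in
$\mm$. We may then choose $z_2$ with $z_2/z_1\in1+\mm$. The nonconstant terms of
$h_\pm$ lie in $\mm$, so $h_\pm(q_2)/h_\pm(q_1)\in1+\epsilon\mm$. This gives
\eqref{eq:pi} with $u=1$.

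Put $\epsilon'=u/\sigma(u)-1$ and $\delta=\max(|\epsilon|,|\epsilon'|)\le1$.
Suppose $\delta>0$. By \eqref{eq:pi} and \eqref{eq:imp}, for all digits,
\[
\bigl|\epsilon'+\lambda(b_2)\epsilon-\lambda(b_1)\sigma(\epsilon)\bigr|<\delta .
\]
In both types $\lambda(b_2+1)-\lambda(b_2)$ is a unit. Comparing consecutive
values of $b_2$ gives $|\epsilon|<\delta$, and then $|\epsilon'|<\delta$, a
contradiction. Therefore $\epsilon=0$, and $j_1=j_2$.
\end{proof}

\subsection{Integral $j$-invariants}
In this subsection, cubics are of type (a), (b) or (c), and have $AB\ne0$. Thus
$|AB|=|z|$ in types (a) and (b), and $|AB|=1$ in type (c). Since $v(z)>1/(p-1)$,
the matrix in Lemma \ref{lem:series}(1) is congruent to $1$ modulo $\mm$.

\begin{lemma}\label{lem:sep}
For admissible $\gamma$ outside an absolutely bounded number of classes modulo
$p$, we have $|\det(\omega_{\gamma+s}(f),\omega_{\gamma+s'}(f))|\ge|AB|$ for
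$0\le s<s'<28$. The determinants are taken in the coordinates of $V_\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:cont}, $|\det(\omega_\gamma,\omega_{\gamma+1})|=|A|$. By
\eqref{eq:rec}, for $0<h<28$ we have
\[
\det(\omega_\gamma,\omega_{\gamma+h})=R_h(\gamma)\det(\omega_\gamma,\omega_{\gamma+1}),
\]
where $R_h$ is a rational function of bounded degree with integral coefficients.
Its denominator is a unit at admissible exponents. It suffices to show that $R_h$
or $R_h/B$ has nonzero reduction modulo $\mm$.

Suppose $B\in\mm$. At $\gamma=\infty$ the recurrence \eqref{eq:rec} has
coefficients $2B$ and $-D/27$. For odd $h$, the reduction of $R_h$ therefore takes
the value $(-D/27)^{(h-1)/2}$ there. For even $h$, the function $R_h/B$ is
integral, and its reduction takes the value $h(-D/27)^{h/2-1}$.

Suppose $B$ is a unit and $R_h$ reduces to zero. Solve the reduced recurrence in
$\overline{\mathbb F}_p(\gamma)^2$, starting from a basis. Terms at distance $h$
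are then proportional. So the reduction of the right side of \eqref{eq:j} is
invariant under translation by $h$. This is impossible, since it has exactly two
zeros and $p>28$.
\end{proof}

Fix two cubics $f_1,f_2$, possibly equal, and fix $b_0$. Let $\Lambda$ be the set
of exponents congruent to $b_0$ modulo $p^{37}$, and fix $\alpha^*\in\Lambda$.
Given the other digits, each $\alpha\in\Lambda$ determines admissible exponents
$\alpha_0=\alpha$ and $\alpha_i=p\alpha_{i-1}+b_i$, which need not form a chain.
By Lemmas \ref{lem:series}, \ref{lem:chains} and \ref{lem:det}, the matrix
$\Psi=\Psi_{b_i}(\alpha_{i-1})$ still has determinant of valuation $1$. So $\Phi$
differs by a unit factor from $\Phi'(w)=\sigma(\operatorname{adj}(\Psi)w)$.

For $f=f_1$ or $f_2$, consider the seven vectors
\[
w_i=\Phi'^{\,3-i}\omega_{\alpha_i}(f)\quad(0\le i\le2),\qquad
w_{3+s}=\omega_{\alpha_3+s}(f)\quad(0\le s\le3)
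\]
in $V_{\alpha_3}$, and put $[hi](\alpha,z)=\det(w_h,w_i)$. By Lemma
\ref{lem:series} and \eqref{eq:cont}, each vector has the form
$\sum_lw_{il}(\alpha)\sigma^{n_i}(z)^l/l!$. The coefficients $w_{il}(\alpha)$ lie
in $W^2$ and are constant modulo $p^{37}$ on $\Lambda$. On the disc
$v(z)>1/(p-1)$, the functions $z^l/l!$ are bounded by $1$ and have Lipschitz
constant at most $1$. Hence each bracket $g=[hi]$ satisfies $|g|\le1$ and
\begin{equation}\label{eq:lip}
\begin{gathered}
|g(\alpha,z)-g(\alpha,z')|\le|z-z'|,\qquad
|g(\alpha,z)-g(\alpha',z)|\le p^{-37},\\
|g(\alpha,z)-g(\alpha',z)-g(\alpha,z')+g(\alpha',z')|\le p^{-37}|z-z'| .
\end{gathered}
\end{equation}

In types (a) and (b), each $w_i$ lies on an axis when $z=0$. By Lemma
\ref{lem:axes} and \eqref{eq:cont}, this axis depends only on the digits. Put
$\nu_{hi}=|z|$ if $f$ is of one of these types and $w_h,w_i$ have the same axis.
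Otherwise put $\nu_{hi}=1$.

\begin{lemma}\label{lem:digits}
There are digits, with $b_1$ odd and with $b_3+3$ also in the range allowed for
$b_3$, such that for both cubics, all $h\ne i$ and all $\alpha\in\Lambda$,
\[
p^{-9}\nu_{hi}\le|[hi](\alpha,z)|\le\nu_{hi},\qquad
|[hi](\alpha,z)-[hi](\alpha^*,z)|\le p^{-37}\nu_{hi}.
\]
\end{lemma}

\begin{proof}
The two upper bounds follow from \eqref{eq:lip}, taking $z'=0$ when
$\nu_{hi}=|z|$. So it suffices to obtain the lower bound at $\alpha^*$. We use the
maximum norm of the coordinates. By \eqref{eq:cont}, the norm on $V_{\alpha_i}$
and the absolute values of determinants there do not depend on the choice of
$b_i$. We have
\[
p^{-1}\|w\|\le\|\Phi w\|\le\|w\|,\qquad|\det(\Phi w,\Phi w')|=p^{-1}|\det(w,w')| .
\]

Choose $b_1,b_2,b_3$ in turn. At step $i$, Lemma \ref{lem:sep} provides $28$
consecutive candidates for $b_i$ whose vectors $\omega=\omega_{\alpha_i}(f)$ have
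pairwise determinants of size at least $|AB|$, for both cubics. By the ultrametric
inequality, a given nonzero $w$ satisfies $|\det(w,\omega)|<\|w\|\,|AB|$ for at
most one candidate. Apply this to $w=\Phi^{i-h}\omega_{\alpha_h}(f)$, for $h<i$
and both cubics. At most six candidates are excluded, so four consecutive ones
remain. Take an odd one if $i=1$, and the first one otherwise. Then
$|[hi](\alpha^*,z)|\ge p^{-3}|AB|$ for all $h\ne i$.

This is the required bound, unless $f$ is of type (b), the axes of $w_h,w_i$
differ, and $|z|<p^{-6}$. In that case $|[hi](\alpha^*,0)|\ge p^{-6}$, and
\eqref{eq:lip} gives the same bound at $z$.
\end{proof}

\begin{proposition}\label{prop:abc}
For chains with the digits of Lemma \ref{lem:digits}, the four lines of $f_i$ are
distinct, and $v(X(f_i))$ does not depend on the chain. If $f_1,f_2$ are linked
and are not both of type (a), then $j_1=j_2$.
\end{proposition}

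\begin{proof}
The first assertion is immediate from Lemma \ref{lem:digits}. For the second,
define $\delta\le1$ as follows.
\begin{itemize}
\item If $j_1\not\equiv j_2\pmod\mm$, put $\delta=1$.
\item If $j_1\equiv j_2$ and the type is (c), put $\delta=|z_1-z_2|$.
\item If both cubics are of type (b), choose the sign of $z_2$ so that
$|z_1+z_2|=\max_i|z_i|$, and put $\delta=|z_1-z_2|/\max_i|z_i|$.
\end{itemize}
We make this choice of sign before choosing the digits. In each case, using
$1-j/1728=27B^2/D$,
\begin{equation}\label{eq:low}
\Bigl|\frac{j_1-1728}{j_2-1728}-1\Bigr|\ge\delta .
\end{equation}

Let $g_1,g_2$ be the values of one bracket for $f_1,f_2$, as functions on
$\Lambda$. We claim that
\begin{equation}\label{eq:double}
\Bigl|\frac{g_1(\alpha^*)\,g_2(\alpha)}{g_2(\alpha^*)\,g_1(\alpha)}-1\Bigr|
\le p^{-19}\delta .
\end{equation}
For $\delta=1$ this follows from Lemma \ref{lem:digits}. If $\delta<1$, the two
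cubics have the same $f_0$ and the same $\nu=\nu_{hi}$, and
$|z_1-z_2|\le\delta\nu$. With $D_i=g_i(\alpha)-g_i(\alpha^*)$, the difference
between numerator and denominator is
\[
g_1(\alpha^*)(D_2-D_1)+\bigl(g_1(\alpha^*)-g_2(\alpha^*)\bigr)D_1 .
\]
By \eqref{eq:lip} and Lemma \ref{lem:digits}, it has size at most
$p^{-37}\delta\nu^2$. The denominator has size at least $p^{-18}\nu^2$. This
proves the claim.

For $3\le i\le6$, consider the cross-ratio
\[
Y_i=\frac{[0i]\,[12]}{[1i]\,[02]} .
\]
By Lemma \ref{lem:chains}, there is a chain with digits $b_0,b_1,b_2,b_3+i-3$. If
$\alpha\in\Lambda$ is its first term, its four lines are spanned by
$w_0,w_1,w_2,w_i$. So $Y_i(f_1)=Y_i(f_2)$ at this $\alpha$. By \eqref{eq:double},
at the single exponent $\alpha^*$ we have
\begin{equation}\label{eq:Y}
|Y_i(f_1)/Y_i(f_2)-1|\le p^{-19}\delta\qquad(3\le i\le6).
\end{equation}

For distinct $h,i\ge3$, the Pl\"ucker relation gives
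\[
\frac{|Y_h-Y_i|}{|Y_i|}=\Bigl|\frac{[01]\,[hi]}{[1h]\,[0i]}\Bigr|
\ge p^{-18}\,\frac{\nu_{01}\nu_{hi}}{\nu_{1h}\nu_{0i}}\ge p^{-18}.
\]
The last inequality is clear in types (a) and (c), where all the $\nu$ are equal.
In type (b) we have $\nu_{01}=1$, because $b_1$ is odd. If $\nu_{hi}=|z|$, the
common axis of $w_h,w_i$ is that of $w_0$ or of $w_1$, so $\nu_{1h}\nu_{0i}=|z|$.

By \eqref{eq:Y}, the differences $Y_h-Y_i$ for the two cubics therefore agree up
to a relative error of at most $p^{-1}\delta$. So do the cross-ratios of
$w_3,\dots,w_6$. By \eqref{eq:j}, the left side of \eqref{eq:low} is at most
$p^{-1}\delta$. Hence $\delta=0$, and $j_1=j_2$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th:torelli}]
By Propositions \ref{prop:ad} and \ref{prop:abc}, the four lines of $f_2$ are
distinct for some chain. An equivariant endomorphism of $J_2$ preserves each of
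them, so it acts on $V_{\alpha_3}$ as a scalar. The first assertion now follows
from \eqref{eq:inj}.

By Poincar\'e reducibility, $J_2$ has no nonzero proper $\mu_N$-stable abelian
subvariety. So if $H_N\ne0$, there is an equivariant isogeny, and $f_1,f_2$ are
linked. Then $j_1\ne0,1728$, since otherwise the four lines of $f_1$ would lie on
two axes, by Lemma \ref{lem:axes}.

Suppose that exactly one of the cubics is of type (d). Choose digits for the other
one by Lemma \ref{lem:digits}, and take two distinct chains with these digits. By
Proposition \ref{prop:abc}, they give the same value of $v(X)$. But they have
different values of $\alpha_2-\alpha_1=(p-1)\alpha_1+b_2$, which contradicts
\eqref{eq:vX}. In all remaining cases, Proposition \ref{prop:ad} or Proposition
\ref{prop:abc} gives $j_1=j_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniform}]
The dimension of $M_m$ is symmetric in $E_1,E_2$. Suppose first that
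$j_2\ne0,1728$ and $m\ge2c_0d^{41}$. Then Theorem \ref{th:torelli} gives
$H_N=I_N$, so $M_m=0$ by Proposition \ref{prop:hom}.

Suppose the pair is exceptional and $m\ge7$. Then $V_{1/m-1/2}$ has a Hodge line,
which the semisimple algebra $H_N$ preserves. So $H_N$ has dimension at most $2$
over $\Q(\mu_N)$. The automorphisms in the proof of Lemma \ref{lem:axes} show that
$I_N$ has dimension at least $2$. Thus $M_m=0$.

If $\{j_1,j_2\}=\{0,1728\}$ and $6\mid n$, then $F^{(n)}$ is isomorphic over
$\kbar$ to $Y^2=X^3+t^{2n}+1$. This has rank at most $68$ for all $n$ \cite{Sh2}.
So only finitely many $M_m$ are nonzero for this one geometric pair, and we
enlarge $c$ accordingly.

The rank bound follows from \eqref{eq:dec}. Let $n_0$ be the least common multiple
of the integers up to $cd^{41}$. The statement about $n_0$ then follows from Lemma
\ref{lem:tors}. Finally, $\Gal(K_{n_0}/k)$ is a finite subgroup of
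$\mathrm{GL}_r(\Z)$ with $r\le4c^2d^{82}$, so it embeds in $\mathrm{GL}_r(\Z/3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:alln}]
Suppose $m\ge7$ and $M_m\ne0$. By Theorem \ref{th:uniform}, the residue
characteristic $p$ of $\mathfrak p$ exceeds $2md$. We apply Section \ref{sec:frob}
at $\mathfrak p$, with $\alpha=1/m-1/2$. Put $K=k_{\mathfrak p}\Qur$, and give
$V_\alpha(f_i)$ the $K$-structure induced by its $\Qur$-structure.

The curve $C_2$ has a model with good reduction over $k_{\mathfrak p}$, so the
Hodge line of $V_\alpha(f_2)$ is defined over $K$. The same is true for $f_1$. This
is clear if $H_N$ contains an isogeny. If it does not, then since $H_N\ne0$, the
algebra $\End_{\mu_N}(J_1)\otimes\Q$ contains a nontrivial idempotent, and the
Hodge line is its kernel or its image.

The cubic $f_1$ is of type (d). The right side of \eqref{eq:den} is at most
$\lfloor\log_p(2ml)\rfloor$, which is less than $l/d$ because $p>2md$. So $h_\pm$
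are units. The element $z^{N(2\alpha+1)}h_-/h_+$ of $K$ then has valuation
$v(q)/m$. Hence $m$ divides $\ord_{\mathfrak p}(j_1)$.

The reduction types show that $E_1,E_2$ are not isogenous, so $M_1=0$. The
remaining assertions follow from \eqref{eq:dec} and Lemma \ref{lem:tors}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Replace both pairs $(A_i,B_i)$ by $(l^2A_i,l^3B_i)$, where $l$ is a sufficiently
large prime. This does not change $F^{(n)}$ up to isomorphism over $k(t_n)$. For
$n\ge3$, however, it makes $k(E_1[n],E_2[n])$ ramified at $l$. So the equality
suggested in \cite[Remark 2.12]{KK} fails in general for each $n$ with
$3\le n\le6$. By Theorem \ref{th:exact}, it holds for $n\le2$ when $j_1\ne j_2$.
\end{example}

\begin{example}
Replace only $(A_2,B_2)$ by $(l^4A_2,l^6B_2)$. The torsion fields do not change,
while $\theta_2$ and $\Delta_2$ are multiplied by $l$ and $l^{12}$. For a large
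prime $l$, the new fields $K_4$ and $K_5$ are ramified at $l$. So for $n=4,5$, the
containment in \cite[Theorem 2.10]{KK} requires a suitable scaling of $t_n$, such
as the one used in the computations of \cite[\S\S5--6]{KK}.
\end{example}

\begin{example}
Let $E_1:y^2=x^3+2$ and $E_2:y^2=x^3+3^{11}x$. The substitution $t_5=-27s$ turns
$F^{(5)}$ into $Y^2=X^3+s^5+s^{-5}$ over $\Q$, and $\Delta_2/\Delta_1=3^{30}$. The
field of degree $192$ computed for this surface in \cite{SZ} is therefore $L_5$.
For the same non-isogenous pair, $F^{(180)}$ is geometrically Shioda's surface of
rank $68$ \cite{Sh2}. Thus non-isogeny alone does not imply the conclusion of
Theorem \ref{th:alln}.
\end{example}

\begin{example}
Let $k=\Q$, and let $(A_1,B_1,A_2,B_2)$ range over $\Z^4$. For a large prime $p$,
the conditions $\ord_p\Delta_1=1$ and $p\nmid\Delta_2$ are congruence conditions
modulo $p^2$, of density at least $1/(2p)$. They imply $\ord_p(j_1)=-1$. Since
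$\sum1/p$ diverges, Theorem \ref{th:alln} applies to a set of pairs of density
one. For these pairs, Theorems \ref{th:exact} and \ref{th:alln} give $K_n$ for
every $n$, and the whole tower has Mordell-Weil rank $40$.
\end{example}

\end{document}
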